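\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the diffusion limit\\ for multiple species of charged particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Lin and Liu showed that free energy solutions of the multi-species Vlasov--Poisson--Fokker--Planck system in a bounded domain converge, in the low field limit, to weak solutions of the Poisson--Nernst--Planck system. We give a short proof of this convergence, for the same initial data and in every dimension $d\ge2$. It uses a single renormalization of the kinetic equation. Two velocity moments of the renormalized equation give both the strong compactness and the limiting flux, so that no velocity averaging lemma is needed.
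\end{abstract}

\section{Introduction}

The standard continuum model for a dilute solution of $N$ ionic species is the Poisson--Nernst--Planck (PNP) system
\begin{equation}\label{pnp}
\begin{cases}
\partial_t n_i+\nabla_x\cdot J_i=0,\qquad J_i=-d_i(\nabla_x n_i+z_in_i\nabla_x\phi),\\
-\varpi\Delta_x\phi=\sum_{i=1}^N z_in_i+D(x).
\end{cases}
\end{equation}
Here $n_i$, $z_i$ and $d_i$ are the density, valence and diffusivity of species $i$, $\phi$ is the electric potential, $D$ is a fixed background charge, and $\varpi>0$. At the kinetic level, ions in a thermal bath obey the Vlasov--Poisson--Fokker--Planck (VPFP) system. In the low field scaling of \cite{WLL} it reads
\begin{gather}
\partial_tf_i^\ep+\frac1\ep v\cdot\nabla_xf_i^\ep-\frac{\kappa_iz_i}{\ep}\nabla_x\phi^\ep\cdot\nabla_vf_i^\ep
=\frac{\zeta_i}{\ep^2}L_if_i^\ep,\qquad L_if=\nabla_v\cdot(vf+\kappa_i\nabla_vf),\label{vfp}\\
-\varpi\Delta_x\phi^\ep=\sum_{i=1}^Nz_i\int_{\R^d}f_i^\ep\,dv+D(x).\label{poi}
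\end{gather}
The constants $\kappa_i,\zeta_i>0$ are ratios of masses and of relaxation times, and $\ep$ is the scaled mean free path. The problem is to derive \eqref{pnp} as $\ep\to0$.

For one species, Poupaud and Soler \cite{PS} and Goudon \cite{G} obtained the limit under restrictions on the time interval or the dimension. El Ghani and Masmoudi \cite{EM} removed these restrictions by working with renormalized solutions, following the treatment of the Boltzmann--Poisson system by Masmoudi and Tayeb \cite{MT}. Herda \cite{H} used related methods for a magnetized plasma, and Wu, Lin and Liu \cite{WLL} treated several species in a bounded domain. Rates of convergence are known under stronger assumptions on the data \cite{B,Z}.

When only the free energy is bounded, the closest earlier proofs are those of \cite{EM,WLL}. In \cite{WLL}, compactness of the densities comes from a family of renormalizations and a velocity averaging lemma. The logarithmic Sobolev and Csisz\'ar--Kullback inequalities transfer it to $f_i^\ep$. The flux is then identified through weighted estimates on a fluctuation, a second family of renormalizations $(f_i^\ep+\lambda M_i)^{1/2}$ with $\lambda\to0$, where $M_i$ is the Maxwellian, and the inversion of $L_i$.

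In this paper we keep only the renormalization $(f_i^\ep+M_i)^{1/2}$, which we take from \cite{MT,EM}. By the Gaussian Poincar\'e inequality it lies within $O(\ep)$, in $L^2$, of a multiple $a^\ep(t,x)$ of $M_i^{1/2}$. An even moment of its equation controls $\partial_ta^\ep$, and an odd moment controls $\nabla_xa^\ep$. Together they make $a^\ep$ compact, and the limit of the odd moment is the Nernst--Planck law.

Deriving compactness from a pair of moment equations is the idea of compensated compactness \cite{Mu,T}. It was applied to diffusion limits in \cite{MM,LT,GP,DMOS}, and Lemma~\ref{compact} below is a statement of div--curl type, which we prove directly. The point here is that it applies to the moments of the square root, for which the free energy supplies exactly the required bounds.

Two parts of the statement in \cite{WLL} need comment. First, the diffusivities are $d_i=\kappa_i/\zeta_i$, and not $1/\zeta_i$ as printed there (Remark~\ref{rcoef}). Second, the definition of weak solution in \cite{WLL} includes an energy inequality whose right-hand side is the initial PNP energy $e(0)$, but the proof there does not address this inequality. We prove it for all data with the limit of the initial kinetic energies on the right, and with $e(0)$ when the data are well prepared or $d=2$. For ill-prepared data in dimension $d\ge3$ we do not obtain the bound $e(0)$, and we know of no proof of it. All the other assertions are proved under the original hypotheses.

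Section 2 contains the definitions and the theorem, and Section 3 contains the proof.

\section{Preliminaries and main result}

\subsection{Boundary and initial conditions}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain with outer normal $\mathbf n$. Fix $T>0$ and put $Q=(0,T)\times\Omega$. The Maxwellians, densities and fluxes are
\[
M_i(v)=(2\pi\kappa_i)^{-d/2}e^{-|v|^2/2\kappa_i},\qquad
n_i^\ep=\int_{\R^d}f_i^\ep\,dv,\qquad
J_i^\ep=\frac1\ep\int_{\R^d}vf_i^\ep\,dv .
\]
The wall is insulating and reflects particles diffusely. That is, on $\partial\Omega$ we have $\nabla_x\phi^\ep\cdot\mathbf n=0$ and
\begin{equation}\label{wall}
f_i^\ep(t,x,v)=\sqrt{2\pi/\kappa_i}\,M_i(v)\int_{v^*\cdot\mathbf n>0}f_i^\ep(t,x,v^*)\,v^*\cdot\mathbf n\,dv^*
\qquad\text{for }v\cdot\mathbf n<0 .
\end{equation}

Given $n_1,\dots,n_N\in L^1(\Omega)$, we call $\phi\in H^1(\Omega)$ their \emph{potential} if $\int_\Omega\phi\,dx=0$ and
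\begin{equation}\label{wpoi}
\varpi\int_\Omega\nabla\phi\cdot\nabla\psi\,dx=\int_\Omega\Big(\sum_iz_in_i+D\Big)\psi\,dx
\qquad\text{for all }\psi\in C^\infty(\overline\Omega).
\end{equation}
The choice $\psi=1$ is global neutrality. The identity extends to every $\psi\in H^1\cap L^\infty$, since such a $\psi$ is the limit, in $H^1$ and a.e., of uniformly bounded smooth functions.

The initial data $f_{i0}^\ep\ge0$ are globally neutral, with densities $n_{i0}^\ep$ and potential $\phi_0^\ep$. We assume that, with $C_0$ independent of $\ep$,
\begin{equation}\label{data}
\int_\Omega\int_{\R^d}f_{i0}^\ep\big(1+|v|^2+|\log f_{i0}^\ep|\big)\,dv\,dx\le C_0,
\qquad\|\phi_0^\ep\|_{H^1(\Omega)}\le C_0 .
\end{equation}
The free energy is
\[
\mathcal F^\ep(t)=\sum_i\int_\Omega\int_{\R^d}f_i^\ep\log\frac{f_i^\ep}{M_i}\,dv\,dx+\frac\varpi2\int_\Omega|\nabla\phi^\ep|^2dx ,
\]
and $\mathcal F^\ep(0)$ denotes its value on the initial data.

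\subsection{Main result}

\begin{definition}\label{dkin}
A \emph{free energy solution} of \eqref{vfp}--\eqref{poi} consists of functions $f_i^\ep\ge0$ with $(1+|v|)f_i^\ep\in L^1(Q\times\R^d)$, and of $\phi^\ep\in L^\infty(0,T;H^1(\Omega))$, with the following properties.

(a) For a.e.\ $t$, $\phi^\ep(t)$ is the potential of the $n_i^\ep(t)$. For all $\psi\in C^\infty(\overline Q)$ with $\psi(T)=0$,
\begin{equation}\label{mass}
\int_Q\big(n_i^\ep\partial_t\psi+J_i^\ep\cdot\nabla_x\psi\big)\,dx\,dt+\int_\Omega n_{i0}^\ep\,\psi(0)\,dx=0 .
\end{equation}

(b) For a.e.\ $t$,
\begin{equation}\label{free}
\mathcal F^\ep(t)+\sum_i\frac{4\kappa_i\zeta_i}{\ep^2}\int_0^t\!\int_\Omega\int_{\R^d}\Big|\nabla_v\sqrt{f_i^\ep/M_i}\Big|^2M_i\,dv\,dx\,dt'\le\mathcal F^\ep(0).
\end{equation}

(c) The function $\theta=(f_i^\ep+M_i)^{1/2}$ satisfies, in $\mathcal D'(Q\times\R^d)$,
\begin{equation}\label{ren}
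\ep\partial_t\theta+v\cdot\nabla_x\theta-\kappa_iz_i\nabla_v\cdot(\theta\nabla_x\phi^\ep)
=\frac{\zeta_i}{\ep}\,\frac{L_if_i^\ep}{2\theta}+\frac{z_iM_i}{2\theta}\,v\cdot\nabla_x\phi^\ep .
\end{equation}
As usual, $\frac{L_if_i^\ep}{2\theta}$ means $\nabla_v\cdot\frac{Y}{2\theta}+\frac{Y\cdot\nabla_v\theta}{2\theta^2}$, where $Y=vf_i^\ep+\kappa_i\nabla_vf_i^\ep$.
\end{definition}

\begin{remark}
This asks less than is asked of the free energy solutions in \cite{WLL}. Property (c) is the case $\lambda=1$ of Definition 2.1(2) there. Properties (a) and (b) are the balance laws that belong to this class of solutions. Formally, (b) results from multiplying \eqref{vfp} by $1+\log(f_i^\ep/M_i)+z_i\phi^\ep$ and dropping the wall term, which is nonnegative by \eqref{wall} and Jensen's inequality. Our $\mathcal F^\ep$ differs from the energy in \cite{WLL} by multiples of the conserved masses. The wall law enters only through (a) and (b). The existence of solutions, for which see \cite{Mi,WLL}, is a separate question.
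\end{remark}

\begin{definition}\label{dpnp}
A \emph{weak solution} of \eqref{pnp} with no-flux boundary conditions and initial data $n_{i0}$ consists of functions $n_i\ge0$ and $\phi$ such that
\begin{gather*}
n_i\in L^\infty(0,T;L\log L(\Omega)),\qquad\sqrt{n_i},\ \phi\in L^2(0,T;H^1(\Omega)),\\
J_i=-d_i(\nabla n_i+z_in_i\nabla\phi)\in L^1(Q),\qquad\partial_tn_i\in L^1(0,T;W^{-1,1}(\Omega)),
\end{gather*}
$\phi(t)$ is the potential of the $n_i(t)$, and for all $t\in[0,T]$ and $\psi\in C^\infty(\overline Q)$,
\begin{equation}\label{weak}
\int_\Omega n_i(t)\psi(t)\,dx-\int_\Omega n_{i0}\psi(0)\,dx=\int_0^t\!\int_\Omega\big(n_i\partial_t\psi+J_i\cdot\nabla\psi\big)\,dx\,dt' .
\end{equation}
Its energy is $e(t)=\int_\Omega\big(\sum_in_i\log n_i+\frac\varpi2|\nabla\phi|^2\big)\,dx$.
\end{definition}

\begin{theorem}\label{main}
Let $D\in L^\infty(\Omega)$, assume \eqref{data}, and let $(f_i^\ep,\phi^\ep)$ be free energy solutions. Along a subsequence $\ep\to0$, the data $f_{i0}^\ep$ converge weakly in $L^1$ to some $f_{i0}$, the numbers $\mathcal F^\ep(0)$ converge to some $e_*$, and
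\begin{gather*}
f_i^\ep\to n_iM_i\ \text{ in }L^1(Q\times\R^d),\qquad n_i^\ep\to n_i\ \text{ in }L^1(Q),\\
\phi^\ep\to\phi\ \text{ in }L^2(0,T;W^{1,p}(\Omega))\ \text{ for }1\le p<2 .
\end{gather*}
The limit is a weak solution of \eqref{pnp} with $d_i=\kappa_i/\zeta_i$ and $n_{i0}=\int f_{i0}\,dv$. Moreover $\sum_iz_in_i\in L^2(Q)$, and for all $t\in[0,T]$,
\begin{equation}\label{energy}
e(t)+\sum_id_i\int_0^t\!\int_\Omega\big|2\nabla\sqrt{n_i}+z_i\sqrt{n_i}\,\nabla\phi\big|^2dx\,dt'\le e_* .
\end{equation}
If $d=2$, then \eqref{energy} also holds with $e(0)$ in place of $e_*$.
\end{theorem}

\begin{remark}
The integrand in \eqref{energy} is $n_i|\nabla(\log n_i+z_i\phi)|^2$. The data are called well prepared if $e_*=e(0)$, as is the case for $f_{i0}^\ep=n_{i0}M_i$. Since $\sum_iz_in_i\in L^2(Q)$, the Poisson equation holds against all test functions in $L^2(0,T;H^1(\Omega))$.
\end{remark}

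\begin{remark}\label{rcoef}
The value $1/\zeta_i$ in \cite{WLL} comes from evaluating $\int v\otimes v\,M_i\,dv$ as $\mathbb I$ in Step 4 there. This integral equals $\kappa_i\mathbb I$.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Uniform estimates and moment equations}

We drop the index $i$ when only one species is involved, and constants $C$ do not depend on $\ep\in(0,1)$. Write $\av{G}=\int GM\,dv$, and let $L^p_M$ be the Lebesgue space of the finite measure $M\,dv\,dx\,dt$ on $Q\times\R^d$. We use Gaussian integration by parts and the Gaussian Poincar\'e inequality:
\begin{equation}\label{gauss}
\av{vG}=\kappa\av{\nabla_vG},\qquad\av{|G-\av G|^2}\le\kappa\av{|\nabla_vG|^2}.
\end{equation}
Set
\[
h^\ep=\frac{f^\ep}{M},\quad g^\ep=\sqrt{1+h^\ep},\quad a^\ep=\av{g^\ep},\quad
u^\ep=\frac{\nabla_v\sqrt{h^\ep}}{\ep},\quad
q^\ep=\frac{\nabla_vg^\ep}{\ep}=\frac{\sqrt{h^\ep}}{g^\ep}\,u^\ep .
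\]

\begin{lemma}\label{bounds}
The $n^\ep$ are bounded in $L^\infty(0,T;L\log L)$, the $\phi^\ep$ in $L^\infty(0,T;H^1)$, and $g^\ep,u^\ep,q^\ep$ in $L^2_M$. Moreover $\|g^\ep-a^\ep\|_{L^2_M}\le C\ep$.
\end{lemma}

\begin{proof}
By \eqref{data}, $\mathcal F^\ep(0)\le C$. By Jensen's inequality,
\begin{equation}\label{jensen}
-1\le n^\ep\log n^\ep\le\av{h^\ep\log h^\ep}.
\end{equation}
Hence \eqref{free} bounds $n^\ep$, $\nabla\phi^\ep$ and $u^\ep$. The rest follows from $\int_\Omega\phi^\ep dx=0$, $\av{(g^\ep)^2}=1+n^\ep$, $|q^\ep|\le|u^\ep|$ and \eqref{gauss}.
\end{proof}

Insert $\theta=g^\ep\sqrt M$ in \eqref{ren} and multiply by $\sqrt M$. With $b(g)=g-1/g$, the result is
\begin{gather*}
M\Big(\ep\partial_tg^\ep+v\cdot\nabla_xg^\ep+\frac z2\,b(g^\ep)\,v\cdot\nabla\phi^\ep\Big)=\kappa\zeta\,\nabla_v\cdot(Mq^\ep)+\ep Ms^\ep,\\
s^\ep=\kappa z\,\nabla\phi^\ep\cdot q^\ep+\kappa\zeta\,|q^\ep|^2/g^\ep .
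\end{gather*}
Since $g^\ep\ge1$, the $s^\ep$ are bounded in $L^1_M$, and $0\le b(g^\ep)\le g^\ep$, $|b'(g^\ep)|\le2$. Let $\chi(v)$ be smooth, with $\chi$ and $\nabla\chi$ bounded. Test the equation with $\chi$ times a cutoff in $v$. By Lemma~\ref{bounds} every term is integrable, so the cutoff can be removed, and
\begin{equation}\label{mom}
\ep\partial_t\av{\chi g^\ep}+\nabla_x\cdot\av{v\chi g^\ep}+\frac z2\nabla\phi^\ep\cdot\av{v\chi\,b(g^\ep)}+\kappa\zeta\av{q^\ep\cdot\nabla\chi}=\ep\av{\chi s^\ep}\quad\text{in }\mathcal D'(Q).
\end{equation}
This is the only consequence of \eqref{ren} that we use.

\subsection{Low field limit as $\ep\to0$}

We pass to subsequences without relabelling. By \eqref{data} and the Dunford--Pettis theorem, we may assume that $f_{i0}^\ep\rightharpoonup f_{i0}$ in $L^1$ and $\mathcal F^\ep(0)\to e_*$.

\medskip
\textit{Step 1. Strong convergence of the distribution functions and densities.}

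\begin{lemma}\label{compact}
Let $a^\ep$ be a bounded sequence in $L^2(Q)$ such that, in $\mathcal D'(Q)$,
\[
\partial_ta^\ep=A_0^\ep+\nabla_x\cdot B^\ep,\qquad\partial_{x_k}a^\ep=A_k^\ep+\nabla_{t,x}\cdot R_k^\ep\quad(1\le k\le d).
\]
Suppose that $A_0^\ep,\dots,A_d^\ep$ are bounded in $L^1(Q)$, that $B^\ep$ is bounded in $L^2(Q)$, and that $R_k^\ep\to0$ in $L^2(Q)$. Then $a^\ep$ is relatively compact in $L^1_{\rm loc}(Q)$.
\end{lemma}

\begin{proof}
Multiplication by a function in $C_c^\infty(Q)$ preserves the hypotheses. We may therefore assume that all functions are supported in $Q$ and that the equations hold on $\R^{1+d}$.

For $0<\delta<1$, let $K$ be the convolution kernel of $(1-\delta^2\partial_t^2-\Delta_x)^{-1}$. It belongs to $W^{1,1}(\R^{1+d})$. Indeed, up to a dilation in $t$ it equals $\int_0^\infty e^{-\sigma}\Gamma_\sigma\,d\sigma$, where the heat kernel $\Gamma_\sigma$ of $\R^{1+d}$ satisfies $\|\Gamma_\sigma\|_{L^1}=1$ and $\|\nabla\Gamma_\sigma\|_{L^1}=C\sigma^{-1/2}$. By the equations,
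\[
a^\ep=\Big[K*a^\ep-\delta^2\partial_tK*A_0^\ep-\sum_k\partial_{x_k}K*A_k^\ep\Big]
-K*\Big(\delta^2\partial_t\nabla_x\cdot B^\ep+\sum_k\partial_{x_k}\nabla_{t,x}\cdot R_k^\ep\Big).
\]
The bracket consists of convolutions of fixed $L^1$ kernels with bounded sequences in $L^1$. Its translates are thus equicontinuous in $L^1$, and it is relatively compact in $L^1(Q)$ by the Kolmogorov--Riesz theorem. For the last term, the inequalities
\[
\frac{\delta^2|\tau||\xi|}{1+\delta^2\tau^2+|\xi|^2}\le\delta,\qquad
\frac{|\xi|(|\tau|+|\xi|)}{1+\delta^2\tau^2+|\xi|^2}\le\frac2\delta
\]
and Plancherel's theorem bound the $L^2$ norm by $\delta\|B^\ep\|_{L^2}+\frac2\delta\sum_k\|R_k^\ep\|_{L^2}$. So all but finitely many $a^\ep$ lie within $C\delta$ of a compact subset of $L^1(Q)$, with $C$ independent of $\delta$. Hence the sequence is totally bounded.
\end{proof}

Take $\chi=1$ in \eqref{mom}. By \eqref{gauss}, $\av{vg^\ep}=\ep\kappa\av{q^\ep}$ and $\av{v\,b(g^\ep)}=\ep\kappa\av{b'(g^\ep)q^\ep}$. Dividing by $\ep$, we get
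\[
\partial_ta^\ep=\Big[\av{s^\ep}-\frac{\kappa z}2\nabla\phi^\ep\cdot\av{b'(g^\ep)q^\ep}\Big]-\kappa\nabla_x\cdot\av{q^\ep}.
\]
Next take $\chi=\tanh v_k$, for which $\av\chi=0$ and $\av{v\chi}=c\,\mathbf e_k$ with $c>0$. With $r^\ep=g^\ep-a^\ep$,
\[
c\,\partial_{x_k}a^\ep=\Big[\ep\av{\chi s^\ep}-\frac z2\nabla\phi^\ep\cdot\av{v\chi\,b(g^\ep)}-\kappa\zeta\av{q^\ep\cdot\nabla\chi}\Big]-\ep\partial_t\av{\chi r^\ep}-\nabla_x\cdot\av{v\chi r^\ep}.
\]
By Lemma~\ref{bounds} and the Cauchy--Schwarz inequality, both brackets are bounded in $L^1(Q)$, $a^\ep$ and $\av{q^\ep}$ are bounded in $L^2(Q)$, and $\av{\chi r^\ep}$ and $\av{v\chi r^\ep}$ tend to zero in $L^2(Q)$.

Lemma~\ref{compact} now gives $a^\ep\to w$ a.e.\ in $Q$, for some $w\ge1$. The functions $(a^\ep)^2\le1+n^\ep$ are uniformly integrable, by the $L\log L$ bound. Hence $a^\ep\to w$ in $L^2(Q)$, and so $g^\ep\to w$ in $L^2_M$. With $n=w^2-1$ we conclude that
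\begin{equation}\label{strong}
g^\ep\to w\ \text{ in }L^2_M,\qquad h^\ep\to n\ \text{ in }L^1_M,\qquad\sqrt{h^\ep}\to\sqrt n\ \text{ in }L^2_M .
\end{equation}
The middle statement says that $f^\ep\to nM$ in $L^1(Q\times\R^d)$, and it implies $n^\ep\to n$ in $L^1(Q)$. By Fatou's lemma, $n\in L^\infty(0,T;L\log L)$.

\medskip
\textit{Step 2. Strong convergence of the electric potential.}

We may assume that $\phi^\ep\to\phi$ weakly-$*$ in $L^\infty(0,T;H^1)$. As \eqref{wpoi} is linear, $\phi(t)$ is a potential of the $n_i(t)$ for a.e.\ $t$. Put $\Phi=\phi^\ep-\phi$. As in \cite{BG}, test the difference of the two Poisson equations with $\max(-k,\min(\Phi,k))$. This gives, for a.e.\ $t$ and all $k>0$,
\begin{equation}\label{trunc}
\varpi\int_{\{|\Phi|<k\}}|\nabla\Phi|^2dx\le k\sum_i|z_i|\,\|n_i^\ep-n_i\|_{L^1(\Omega)} .
\end{equation}
Also $\int_{\{|\Phi|\ge k\}}|\nabla\Phi|\,dx\le k^{-1}\int_\Omega|\Phi||\nabla\Phi|\,dx\le C/k$. Letting $\ep\to0$ and then $k\to\infty$, we find that $\nabla\Phi\to0$ in $L^1(Q)$. Interpolation with the bound in $L^\infty(0,T;L^2)$, and the Poincar\'e--Wirtinger inequality, give $\Phi\to0$ in $L^2(0,T;W^{1,p})$ for $1\le p<2$. The argument for \eqref{trunc} also shows that potentials are unique.

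\medskip
\textit{Step 3. Weak convergence of the fluxes.}

Let $u^\ep\rightharpoonup u$ in $L^2_M$, and put $F=-2\zeta\av u\in L^2(Q)$. By \eqref{gauss} and \eqref{strong},
\begin{equation}\label{flux}
J^\ep=2\kappa\av{\sqrt{h^\ep}\,u^\ep}\rightharpoonup J:=-\frac\kappa\zeta\sqrt n\,F\qquad\text{weakly in }L^1(Q).
\end{equation}
The factors $\sqrt{h^\ep}/g^\ep$ are bounded by $1$ and converge in measure, so $q^\ep\rightharpoonup u\sqrt n/w$ in $L^2_M$. Also $b(g^\ep)\to b(w)=n/w$ in $L^2_M$, and $\nabla\phi^\ep\rightharpoonup\nabla\phi$ in $L^2(Q)$. The limit of \eqref{mom} is therefore
\[
\av{v\chi}\cdot\Big(\nabla w+\frac{zn}{2w}\nabla\phi\Big)+\kappa\zeta\frac{\sqrt n}w\av{u\cdot\nabla\chi}=0 .
\]
Take $\chi=R\tanh(v_k/R)$ and let $R\to\infty$. Then $\av{v\chi}\to\kappa\mathbf e_k$, and $\nabla\chi\to\mathbf e_k$ boundedly. It follows that $\nabla w\in L^1(Q)$ and
\begin{equation}\label{np}
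2w\nabla w+zn\nabla\phi=\sqrt n\,F\qquad\text{a.e.\ in }Q .
\end{equation}

\medskip
\textit{Step 4. Regularity of the limit.}

We must show that the two terms on the left of \eqref{np} are separately integrable. Following \cite{MT,WLL}, we test the Poisson equation with a truncation of the charge. Truncating each density separately, as in \cite{WLL}, produces a cross term with no sign, so we truncate all species at once.

\begin{lemma}\label{reg}
Let $n_i\in L^1(\Omega)$ be nonnegative, with potential $\phi$, and put $\rho=\sum_iz_in_i$. Suppose that $w_i=\sqrt{1+n_i}\in W^{1,1}(\Omega)$ satisfy \eqref{np} in $\Omega$ with $F_i\in L^2(\Omega)$. Then
\[
\int_\Omega\Big(\frac{\rho^2}\varpi+\sum_iz_i^2n_i|\nabla\phi|^2\Big)dx\le\int_\Omega\Big(\frac{D^2}\varpi+\sum_i|F_i|^2\Big)dx .
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let
\[
S=\sum_in_i,\qquad\omega=\frac k{k+S},\qquad m=\frac\rho{k+S},\qquad\psi=km=\omega\rho .
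\]
As a function of $(w_1,\dots,w_N)\in[1,\infty)^N$, $m$ is smooth and bounded, with bounded derivatives $2w_i(z_i-m)/(k+S)$. By the chain rule and \eqref{np},
\[
\nabla\psi=\omega\sum_i(z_i-m)\big(\sqrt{n_i}\,F_i-z_in_i\nabla\phi\big).
\]
Since $\omega n_i\le k$, we have $\psi\in H^1\cap L^\infty$. Since $\sum_i(z_i-m)n_i=km$, we also have
\[
\sum_i(z_i-m)z_in_i=\sum_i(z_i-m)^2n_i+km^2\ge\sum_i(z_i-m)^2n_i .
\]
Now use $\psi$ in \eqref{wpoi} and apply Young's inequality on both sides:
\begin{align*}
\frac1{2\varpi}\int_\Omega\omega(\rho^2-D^2)\,dx
&\le\frac1\varpi\int_\Omega\omega\rho(\rho+D)\,dx=\int_\Omega\nabla\psi\cdot\nabla\phi\,dx\\
&\le\frac12\int_\Omega\omega\sum_i\Big(|F_i|^2-(z_i-m)^2n_i|\nabla\phi|^2\Big)dx .
\end{align*}
As $k\to\infty$, $\omega\uparrow1$ and $m\to0$ a.e. Fatou's lemma gives the claim.
\end{proof}

Apply the lemma at a.e.\ time and integrate in $t$. We obtain $\rho\in L^2(Q)$ and $z_i\sqrt{n_i}\,\nabla\phi\in L^2(Q)$. By \eqref{np}, $\nabla w\in L^2(Q)$, and hence $\nabla n=2w\nabla w=\sqrt n\,(F-z\sqrt n\,\nabla\phi)$. Dividing by $\sqrt{n+\delta}$ and letting $\delta\to0$, we get $\sqrt n\in L^2(0,T;H^1)$ and
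\begin{equation}\label{ident}
2\nabla\sqrt n+z\sqrt n\,\nabla\phi=F\,\mathbf 1_{\{n>0\}},\qquad J=-\frac\kappa\zeta(\nabla n+zn\nabla\phi).
\end{equation}

\medskip
\textit{Step 5. The limit system and the energy inequality.}

By Step 1 and \eqref{flux}, the identity \eqref{mass} passes to the limit. Thus $\partial_tn=-\nabla\cdot J\in L^1(0,T;W^{-1,1})$, and for $\psi\in C^\infty(\overline\Omega)$ and a.e.\ $t$,
\[
\int_\Omega n(t)\psi\,dx=\int_\Omega n_0\psi\,dx+\int_0^t\!\int_\Omega J\cdot\nabla\psi\,dx\,dt' .
\]
Bounded subsets of $L\log L$ are relatively weakly compact in $L^1$. So, after a change on a null set of times, $n:[0,T]\to L^1(\Omega)$ is weakly continuous, $n(0)=n_0$, and \eqref{weak} holds for every $t$.

We may assume that $n_i^\ep$ and $\nabla\phi^\ep$ converge a.e.\ in $Q$. Then \eqref{jensen} and Fatou's lemma give $e(t)\le\liminf\mathcal F^\ep(t)$ for a.e.\ $t$. By weak lower semicontinuity,
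\[
\frac\kappa\zeta\int_0^t\!\int_\Omega|F|^2\le4\kappa\zeta\int_0^t\!\int_\Omega\av{|u|^2}\le\liminf_{\ep\to0}\,4\kappa\zeta\int_0^t\!\int_\Omega\av{|u^\ep|^2}.
\]
Together with \eqref{free} and \eqref{ident}, this proves \eqref{energy} for a.e.\ $t$. Any other $t\in[0,T]$ is a limit of such times $t_j$. The $\phi(t_j)$ are bounded in $H^1$, and their weak limit is the potential $\phi(t)$ of the $n_i(t)$. The energy is convex and hence weakly lower semicontinuous, so \eqref{energy} holds at $t$ as well.

This proves Theorem~\ref{main}, except for its last sentence.

\subsection{Ill-prepared data in two dimensions}

This supplement concerns only the limit system, and nothing above depends on it. Let $d=2$. Since $\rho\in L^2(Q)$, elliptic regularity gives $\phi\in L^2(0,T;H^2)$. Ladyzhenskaya's inequality $\|y\|_{L^4}^4\le C\|y\|_{L^2}^2\|y\|_{H^1}^2$ then gives $\sqrt{n_i},\nabla\phi\in L^4(Q)$, and so $J_i\in L^{4/3}(Q)$.

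Let $P_\sigma$ be the Neumann heat semigroup on $\Omega$. It has a smooth symmetric kernel, commutes with the Neumann Laplacian, and is strongly continuous on $L^1$, on $H^1$ and on the domain of that Laplacian. By \eqref{weak}, $t\mapsto P_\sigma n_i(t)$ is absolutely continuous with values in $C^2(\overline\Omega)$, and by \eqref{wpoi},
\begin{equation}\label{elec}
\Big[\frac\varpi2\int_\Omega|\nabla P_\sigma\phi|^2\Big]_0^t=\sum_iz_i\int_0^t\!\int_\Omega J_i\cdot\nabla P_{2\sigma}\phi .
\end{equation}
As $\sigma\to0$, $\nabla P_{2\sigma}\phi$ stays bounded in $L^\infty(0,T;L^2)$ and converges in $L^2(0,T;H^1)$, hence in $L^4(Q)$. So \eqref{elec} holds for $\sigma=0$.

Next fix $i$ and write $n=n_i$. The function
\[
\Psi=d_iz_i\nabla\cdot(n\nabla\phi)=d_iz_i\big(2\nabla\sqrt n\cdot\sqrt n\,\nabla\phi+n\Delta\phi\big)
\]
belongs to $L^1(Q)$. For a.e.\ $t$, the field $n\nabla\phi$ lies in $W^{1,1}(\Omega)\subset L^2(\Omega)$ and has zero normal trace. Thus $\int_\Omega\Psi\psi=-d_iz_i\int_\Omega n\nabla\phi\cdot\nabla\psi$ for $\psi\in H^1\cap L^\infty$, and
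\[
(\partial_t-d_i\Delta)P_\sigma n=P_\sigma\Psi .
\]
For $k>1$ define $\beta_k$ by $\beta_k(1)=0$ and $\beta_k'(y)=\log\frac{1+ky}{k+y}$. Then $\beta_k'$ and $\beta_k''$ are bounded on $[0,\infty)$. As $k\to\infty$ we have $\beta_k(y)\uparrow y\log y-y+1$ and $0<y\beta_k''(y)\uparrow1$ for $y>0$. Test the last equation with $\beta_k'(P_\sigma n)$ and let $\sigma\to0$. The gradient term is $d_i\|\nabla\gamma(P_\sigma n)\|_{L^2}^2$ with $\gamma'=\sqrt{\beta_k''}$, so it is lower semicontinuous, and the other terms converge. We obtain
\[
\Big[\int_\Omega\beta_k(n)\Big]_0^t+d_i\int_0^t\!\int_\Omega\beta_k''(n)|\nabla n|^2
\le\int_0^t\!\int_\Omega\Psi\beta_k'(n)=-d_iz_i\int_0^t\!\int_\Omega n\beta_k''(n)\,\nabla n\cdot\nabla\phi .
\]
Letting $k\to\infty$, dominated convergence and conservation of mass give
\[
\Big[\int_\Omega n_i\log n_i\Big]_0^t\le-d_i\int_0^t\!\int_\Omega\big(4|\nabla\sqrt{n_i}|^2+z_i\nabla n_i\cdot\nabla\phi\big).
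\]
Sum over $i$ and add \eqref{elec} with $\sigma=0$. The result is \eqref{energy} with right-hand side $e(0)$, which completes the proof of Theorem~\ref{main}. \qed

\end{document}
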